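\documentclass[a4paper,reqno]{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\numberwithin{equation}{subsection}
\numberwithin{theorem}{subsection}

\newcommand{\bF}{{\mathbb F}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\frg}{{\mathfrak g}}
\newcommand{\fra}{{\mathfrak a}}
\newcommand{\frc}{{\mathfrak c}}
\newcommand{\frl}{{\mathfrak l}}
\newcommand{\frm}{{\mathfrak m}}
\newcommand{\frs}{{\mathfrak s}}
\newcommand{\frt}{{\mathfrak t}}
\newcommand{\frsl}{{\mathfrak{sl}}}
\newcommand{\frpsl}{{\mathfrak{psl}}}
\newcommand{\frsp}{{\mathfrak{sp}}}
\newcommand{\frso}{{\mathfrak{so}}}
\newcommand{\frbr}{{\mathfrak{br}}}
\newcommand{\frel}{{\mathfrak{el}}}
\newcommand{\subo}{_{\bar 0}}
\newcommand{\subuno}{_{\bar 1}}

\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\der}{\mathfrak{der}}
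\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\bAut}{\mathbf{Aut}}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\HSpin}{HSpin}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\tr}{tr}

\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\begin{document}

\title[Fine gradings on modular Lie superalgebras]{Fine gradings on the exceptional Lie superalgebras of characteristics $3$ and $5$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify up to equivalence the fine abelian group gradings on the fourteen simple Lie superalgebras arising from Cartan matrices that exist only in characteristic $3$ or $5$, over an algebraically closed field. Thirteen of them have fifty fine gradings in all. The remaining one, $\frbr(2;3)$, has infinitely many, and they are the root space decompositions relative to the maximal tori of its even part.
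\end{abstract}

\maketitle

\section{Introduction}\label{se:Introduction}

Our aim is to find all the fine gradings on the exceptional simple Lie superalgebras of odd characteristic in the classification of Bouarroudj, Grozman and Leites \cite{BGL}. By these we mean the simple Lie superalgebras with nonzero odd part that come from an indecomposable Cartan matrix and have no counterpart in characteristic $0$. There are fourteen: $\frbr(2;5)$ and $\frel(5;5)$ in characteristic $5$, and $\frbr(2;3)$, $\frel(5;3)$ and ten superalgebras $\frg(r,s)$ from the extended magic square \cite{CE} in characteristic $3$.

A \emph{grading} on a superalgebra $\frg$ will always be a decomposition $\Gamma:\frg=\bigoplus_{u\in U}\frg_u$ into subsuperspaces, indexed by an abelian group $U$, with $[\frg_u,\frg_v]\subseteq\frg_{u+v}$. It is \emph{fine} if its components cannot be split further by another grading. Two gradings are \emph{equivalent} if an automorphism of $\frg$ carries the components of one onto those of the other. The \emph{universal group} of $\Gamma$ is the abelian group with one generator for each nonzero component, and one relation for each nonzero bracket of two components. Every grading on a finite-dimensional superalgebra comes from a fine one through a homomorphism defined on its universal group.

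\smallskip

Gradings on simple Lie algebras are the subject of the monograph \cite{EK} and the survey \cite{DE}. For superalgebras in characteristic $0$, the fine gradings on $D(2,1;\alpha)$, $G(3)$ and $F(4)$ were found by Draper, Elduque and Mart\'{\i}n-Gonz\'alez \cite{DEM}, and gradings on the classical simple Lie superalgebras were classified up to isomorphism in \cite{AKY,HK}. We know of no earlier classification for the fourteen superalgebras above.

In characteristic $p$ a grading is an action of a diagonalizable group scheme, and it need not be visible in the group of automorphisms. We will see that this difficulty arises for exactly one of our superalgebras, $\frbr(2;3)$, where it produces infinitely many fine gradings. (Continuous families of gradings on some simple Lie algebras of characteristic $2$ appear in \cite{KL}.) For the other thirteen, the problem is to find the maximal abelian diagonalizable subgroups of certain semisimple groups. Here we combine three known ideas: the reduction to finite subgroups of Levi subgroups, as in Yu \cite{Yu}; the link between spin groups and binary codes, due to Wood \cite{Wood}; and the observation in \cite{DEM} that a grading on a spin module forces the graded division algebra of the even Clifford algebra to be the ground field or, in the presence of an ideal $\frsl_2$, the quaternions. We also use Yu's list of finite abelian subgroups of the half-spin group of rank $6$.

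\smallskip

Section~\ref{se:MAD} contains the general reductions, and Section~\ref{se:spin} treats spin groups. The automorphism groups of the thirteen superalgebras are computed in Section~\ref{se:Aut}, and their fine gradings are listed in Sections~\ref{se:ten} and~\ref{se:three}. Section~\ref{se:br23} is devoted to $\frbr(2;3)$.

The numbers of fine gradings up to equivalence are as follows (Theorems~\ref{th:easy}, \ref{th:spin}, \ref{th:three} and~\ref{th:br23}):
\[
\begin{array}{ccccccc}
\frbr(2;5)&\frel(5;5)&\frbr(2;3)&\frel(5;3)&\frg(2,3)&\frg(3,3)&\frg(4,3)\\
1&4&\infty&9&2&5&3\\[6pt]
\frg(8,3)&\frg(1,6)&\frg(2,6)&\frg(3,6)&\frg(4,6)&\frg(6,6)&\frg(8,6)\\
3&1&4&1&6&6&5
\end{array}
\]

Throughout, $\bF$ is an algebraically closed field of odd characteristic $p$, all superalgebras are finite-dimensional, and automorphisms preserve the parity. Algebraic groups are reduced, and group schemes are written in boldface. Simple roots $\alpha_j$ and fundamental weights $\omega_j$ are numbered as in Bourbaki, and $i$ is a square root of $-1$.

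\bigskip

\section{Maximal abelian diagonalizable subgroups}\label{se:MAD}

\subsection{}\label{ss:smooth}
The fine gradings on $\frg$, up to equivalence, correspond to the maximal diagonalizable subgroup schemes of $\bAut\frg$, up to conjugation by $\Aut\frg$. The universal group is the character group of the subgroup scheme. (See \cite[\S 1.4]{EK}; the proof is the same for superalgebras.)

A \emph{MAD subgroup} of an algebraic group is a subgroup which is maximal among the abelian subgroups consisting of semisimple elements.

\begin{lemma}\label{le:smooth}
If $\bAut\frg$ is smooth, the equivalence classes of fine gradings on $\frg$ correspond bijectively to the conjugacy classes of MAD subgroups $M$ of $\Aut\frg$. The grading is the eigenspace decomposition for $M$, and its universal group is isomorphic to $\bZ^{\dim M}\times M/M^0$.
\end{lemma}
\begin{proof}
It suffices to show that a maximal diagonalizable subgroup scheme $\mathbf D$ is smooth. Its centralizer $\mathbf C$ is smooth \cite[A.8.10]{CGP}. If $\mathbf T$ is a maximal torus of $\mathbf C$, then $\mathbf T\mathbf D$ is diagonalizable, so $\mathbf T\subseteq \mathbf D$. Thus $\mathbf T$ is central in $\mathbf C$ and $\mathbf C^0/\mathbf T$ is unipotent. Its diagonalizable subgroup scheme $\mathbf D^0/\mathbf T$ is then trivial, and $\mathbf D^0=\mathbf T$ is smooth.
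\end{proof}

\subsection{}\label{ss:Levi}
Let $G$ be a connected semisimple group. If $A$ is a finite subgroup of order prime to $p$, then $C_G(A)^0$ is reductive with Lie algebra $(\Lie G)^A$ \cite[A.8.10, A.8.12]{CGP}. Hence a finite MAD subgroup $A$ has finite centralizer and $(\Lie G)^A=0$. The image of $A$ in any quotient of $G$ has finite centralizer too, because a connected subgroup that centralizes $A$ modulo a finite central subgroup centralizes $A$.

The next reduction is used for compact groups in \cite[\S 3.1]{Yu}.

\begin{lemma}\label{le:Levi}
The MAD subgroups of $G$ are the groups $M=SA$, where $L$ is a Levi subgroup, $S=Z(L)^0$, and $A$ is a finite MAD subgroup of the derived group $L'$. Moreover $S=M^0$, $L=C_G(S)$, and $M/M^0\cong A/(S\cap L')$.
\end{lemma}
\begin{proof}
Given $M$, put $S=M^0$ and $L=C_G(S)$. This is a Levi subgroup containing $M$. By maximality $M$ contains $Z(L)$, so $S=Z(L)^0$ and $L=SL'$. Hence $M=SA$ with $A=M\cap L'$, which is finite and is a MAD subgroup of $L'$. Conversely, an abelian group $M'$ containing $SA$ lies in $C_G(S)=L$, so it equals $S(M'\cap L')$. If its elements are semisimple, then $M'\cap L'=A$. Finally, $S\cap L'$ is central in $L'$, so it lies in $A$.
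\end{proof}

If the character lattice of a maximal torus is torsion free modulo the roots of $L$, then $Z(L)$ is connected and $S\cap L'=Z(L')$.

Most Levi subgroups are discarded by the following remark.

\begin{lemma}\label{le:typeA}
Let $G=\tilde G/\langle c\rangle$, with $\tilde G$ simply connected and $c$ a central element with $c^2=1$. Let $A$ be a finite MAD subgroup of $G$, and let $\beta:A\times A\to\langle c\rangle$ be given by commutators of lifts. If $SL_m$ ($m\ge2$) is a direct factor of $\tilde G$, then the component of $c$ in it is $-1$, and $m^2=\lvert A/\rad\beta\rvert$. In particular, $m$ is a power of $2$.
\end{lemma}
\begin{proof}
Let $B$ be the projection to $SL_m$ of the preimage of $A$. It has order prime to $p$ and finite centralizer, so it is irreducible on $\bF^m$. Hence $B$ is not abelian, the component of $c$ is $-1$, and $B/Z(B)\cong A/\rad\beta$ is an elementary abelian $2$-group. Representatives of $B/Z(B)$ span the algebra of $m\times m$ matrices. They are linearly independent, since $B$ acts on them by conjugation through different characters.
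\end{proof}

We write $Q_8=\langle q_1,q_2\rangle$ for the quaternion subgroup of $SL_2$. Up to conjugation, $Q_8/\{\pm1\}$ is the only abelian subgroup of semisimple elements of $PGL_2$ with finite centralizer. It is its own centralizer, and its normalizer induces all its automorphisms.

\bigskip

\section{Clifford algebras and binary codes}\label{se:spin}

\subsection{}\label{ss:codes}
For $N\ge3$ consider the groups
\[
H_N^{(0)}=\Spin_N,\qquad H_N^{(1)}=(SL_2\times\Spin_N)/\langle(-1,-1)\rangle .
\]
Let $e_1,\dots,e_N$ be an orthonormal basis of the underlying quadratic space. Identify subsets of $\{1,\dots,N\}$ with words in $\bZ_2^N$, and let $E_N$ be the space of words of even weight. For $I\in E_N$ let $e_I\in\Spin_N$ be the product, in the Clifford algebra, of the $e_j$ with $j\in I$. Then
\begin{equation}\label{eq:eI}
e_Ie_J=(-1)^{\lvert I\cap J\rvert}e_Je_I,\qquad e_I^2=(-1)^{\lvert I\rvert/2}.
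\end{equation}

For $k=0,1$, call a linear code $R\subseteq E_N$ \emph{$k$-admissible} if it is self-orthogonal, has dimension $\lfloor N/2\rfloor-k$, has no word of weight $2$, and contains the word $(1,\dots,1)$ in case $N$ is even.

\begin{proposition}\label{pr:codes}
The conjugacy classes of finite MAD subgroups of $H_N^{(k)}$ correspond bijectively to the $k$-admissible codes, up to permutation of the coordinates. The group $A$ attached to $R$ is an extension of $C=R^\perp\cap E_N$ by $\{\pm1\}$, and $\dim C=\lfloor N/2\rfloor+k$. If all the weights in $R$ are $0$ modulo $4$, and all those in $C\setminus R$ are $2$ modulo $4$, then $A$ is elementary abelian. Otherwise $A\cong\bZ_4\times\bZ_2^{\dim C-1}$, and its squares are $\pm1$.
\end{proposition}
\begin{proof}
Let $A$ be a finite MAD subgroup. Its image in $SO_N$ has finite centralizer. An isotropic eigenspace, or a nondegenerate one of dimension at least $2$, would give a torus in this centralizer. So the eigenspaces are $N$ orthogonal lines, which we may take to be the $\bF e_j$. The image of $A$ is then a group of sign changes, that is, a code $C\subseteq E_N$, well defined up to permutations. Put $R=C^\perp\cap E_N$. The characters on the $N$ lines are different if and only if $R$ has no word of weight $2$. In that case the centralizer of $C$ in $SO_N$ is $E_N$.

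If $k=0$, then $A=\{\pm e_I:I\in C\}$. By \eqref{eq:eI}, this group is abelian and maximal if and only if $C=R$.

If $k=1$, we may assume that $A$ projects onto $Q_8/\{\pm 1\}$ in $PGL_2$. Two elements $(q,e_I)$ and $(q',e_J)$ commute if and only if the commutator of $q$ and $q'$ is $(-1)^{\lvert I\cap J\rvert}$. Hence the class of $q$ is determined by $I$, and this defines an isometry $f:C/\rad C\to Q_8/\{\pm1\}$. Thus $\dim C/\rad C=2$, and $A$ consists of all $(q,\pm e_I)$ with $I\in C$ and $q\in f(I)$. Different choices of $f$ give conjugate groups. An element centralizing such a group has the form $(q,\pm e_J)$ with $q\in Q_8$. Modulo $A$ we may take $q=1$, and then the condition is $J\in R$. So $A$ is maximal if and only if $R\subseteq C$.

In both cases the conditions are that $R\subseteq C$, that $\dim C/R=2k$, and that $R$ has no word of weight $2$. The radical of $E_N$ is $0$ for odd $N$, and is spanned by $(1,\dots,1)$ for even $N$. So these conditions say that $R$ is $k$-admissible and $C=R^\perp\cap E_N$. The last assertions follow from \eqref{eq:eI}, since $q^2=-1$ exactly when $I\notin R$.
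\end{proof}

In terms of gradings, the subgroup $A$ grades the even Clifford algebra, whose graded division algebra is, for odd $N$, the ground field if $k=0$ and the quaternion algebra if $k=1$. This is the dichotomy used for $N=7$ in \cite{DEM}. For $k=0$ compare \cite{Wood} and \cite[\S 2]{Yu}.

\subsection{}\label{ss:list}
By \cite{Pless}, there are exactly three self-dual binary codes of length at most $14$ without words of weight $2$. They have lengths $8$, $12$ and $14$, and their automorphism groups are transitive on the coordinates. The first has all its weights divisible by $4$, and the other two contain words of weight $6$.

\begin{lemma}\label{le:list}
The finite MAD subgroups of the following groups are, up to conjugation:
\begin{enumerate}
\item For $\Spin_N$ with $3\le N\le 13$: one for each of $N=7,8,9,11,12$, two for $N=13$, and none otherwise. They are isomorphic to $\bZ_4\times\bZ_2^4$ for $N=11$, and to $\bZ_4\times\bZ_2^5$ for $N=12,13$.
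\item For $H_N^{(1)}$: one for each of $N=3,5,7,8$, and three for $N=9$. They are isomorphic to $\bZ_4\times\bZ_2^3$ for $N=7$, and to $\bZ_4\times\bZ_2^4$ for $N=8,9$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) For even $N$ the $0$-admissible codes are the self-dual codes above. For odd $N$, append a zero to the words of $R$ and adjoin $(1,\dots,1)$. This gives a self-dual code of length $N+1$, from which $R$ is recovered by shortening. If it has no word of weight $2$, we get one code $R$ for each of $N=7,11,13$. Otherwise it contains a word $\{j,N+1\}$. Then $R$ vanishes at the coordinate $j$ and is self-dual on the others, and we get one code for each of $N=9,13$. The two codes of length $13$ are different, as only the second has a zero coordinate. For $N\ge11$ all these codes contain a word of weight $6$.

(ii) For $N=3$ we have $R=0$. Otherwise let $r=\dim R\in\{1,2,3\}$, and let $n_v$ be the number of columns equal to $v\in\bZ_2^r$ in a generator matrix. Self-orthogonality means that $\sum_vn_v\ell(v)\ell'(v)$ is even for all linear forms $\ell,\ell'$. The products $\ell\ell'$ span all the functions on $\bZ_2^r\setminus\{0\}$ if $r\le2$, and those of even weight if $r=3$. So either all the $n_v$ with $v\ne0$ are even, or $r=3$ and all of them are odd.

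In the first case, $R$ arises by repeating each coordinate of a code of length $r+1$, dimension $r$ and minimum weight at least $2$, and appending a zero if $N$ is odd. That code must be $E_{r+1}$, so there is one $R$ for each $N$. In the second case $R$ is the simplex code of length $7$ with some columns added. For $N=8$ the new column is zero and $R$ is not admissible. For $N=9$ the two new columns are both zero, or both equal to the same nonzero vector. This gives two more codes, and the three codes of length $9$ have $1$, $2$ and $0$ zero coordinates respectively.

The last code has a word of weight $6$. For each of the others with $N\ge7$, there is a word of weight $4$ in $C\setminus R$. In the first case, take one coordinate from each repeated pair, together with the zero coordinate if $N=7$. In the second, take a word of weight $3$ orthogonal to the simplex code, together with a zero coordinate.
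\end{proof}

\bigskip

\section{The automorphism groups}\label{se:Aut}

\subsection{}\label{ss:table}
Table~\ref{ta:list} describes the thirteen superalgebras other than $\frbr(2;3)$. The even and odd parts are taken from \cite{BGL,CE,Eld}. Here $\frg(r,s)$ is the derived superalgebra, which is simple, of the entry of the extended magic square built from composition superalgebras of total dimensions $r$ and $s$. We write $L(\lambda)$ for the irreducible restricted module of highest weight $\lambda$, and $V$ for a two-dimensional space. It is the natural module for $\frsl_2$, except in $\frg(3,3)$, where $\frg\subo$ acts trivially on it. The group $\HSpin_{12}$ is the image of $\Spin_{12}$ in $GL(L(\omega_6))$.

\begin{table}[ht]
\[
\begin{array}{l|c|l|l|l}
\frg&p&\frg\subo&\frg\subuno&\Aut\frg\\ \hline
\frbr(2;5)&5&\frsp_4&L(\omega_1+\omega_2)&Sp_4\\
\frg(1,6)&3&\frsp_6&L(\omega_3)&Sp_6\\
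\frg(3,6)&3&\frsp_8&L(\omega_3)&Sp_8\\ \hline
\frg(2,3)&3&\frsl_2\oplus\frpsl_3&V\otimes\frpsl_3&SL_2\times G_2\\
\frg(4,3)&3&\frsl_2\oplus\frsp_6&V\otimes L(\omega_2)&SL_2\times PSp_6\\
\frg(8,3)&3&\frsl_2\oplus\mathfrak f_4&V\otimes L(\omega_4)&SL_2\times F_4\\ \hline
\frel(5;5)&5&\frso_{11}&L(\omega_5)&\Spin_{11}\\
\frg(6,6)&3&\frso_{13}&L(\omega_6)&\Spin_{13}\\
\frg(3,3)&3&\frso_7&V\otimes L(\omega_3)&H_7^{(1)}\\
\frel(5;3)&3&\frsl_2\oplus\frso_9&V\otimes L(\omega_4)&H_9^{(1)}\\ \hline
\frg(2,6)&3&\frpsl_6&L(\omega_3)&(SL_6/\boldsymbol\mu_3).2\\
\frg(4,6)&3&\frso_{12}&L(\omega_6)&\HSpin_{12}\\
\frg(8,6)&3&\mathfrak e_7&L(\omega_7)&E_7\ \text{(simply connected)}
\end{array}
\]
\caption{The superalgebras with classical even part.}\label{ta:list}
\end{table}

Let $\tilde G$ be the simply connected group with the root system of $\frg\subo$. It acts on $\frg\subo$ and on $\frg\subuno$. We first check that it preserves the bracket of odd elements. Let $W=L(\lambda)$ be the odd part, or the spin module in the case of $\frg(3,3)$. It is self-dual, with highest and lowest weight vectors $w_{\pm}$ of weights $\pm\lambda$.

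\begin{lemma}\label{le:bracket}
Any homomorphism of $\frg\subo$-modules $W\otimes W\to\frg\subo$ is $\tilde G$-equivariant. It is determined by the image of $w_+\otimes w_-$, which lies in the Cartan subalgebra and is annihilated by the simple roots orthogonal to $\lambda$.
\end{lemma}
\begin{proof}
These homomorphisms form the $\tilde G$-module $\Hom_{\frg\subo}(W,\frg\subo\otimes W)$. The Lie algebra acts trivially on it, so its weights are divisible by $p$. Let $\nu$ be a maximal weight, which is dominant, and let $f\ne0$ have weight $\nu$. Then $f(w_+)\neq0$ has weight $\lambda+\nu$, so $\nu\le\theta$ for the highest root $\theta$ of some simple factor. Hence $\nu$ is $0$ or a root. No root is divisible by $p$, because $\langle\alpha,\alpha^\vee\rangle=2$. Thus $\nu=0$, and $\tilde G$ acts trivially.

The vector $w_+\otimes w_-$ has weight $0$ and generates the $\tilde G$-module $W\otimes W$. It is fixed by the root subgroups of the simple roots orthogonal to $\lambda$. The second assertion follows.
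\end{proof}

\subsection{}\label{ss:special}
Three cases have further automorphisms.

For $\frg(2,3)$, recall that $\Aut\frpsl_3=G_2$ and $\dim\der\frpsl_3=14$ in characteristic $3$ \cite{CRE}. Both ideals of $\frg\subo$ have one-dimensional Cartan subalgebras. By Lemma~\ref{le:bracket}, the two components of $[u\otimes x,v\otimes y]$ are fixed multiples of $\tr(xy)\,uv\in S^2V\cong\frsl_2$ and of $\det(u,v)[x,y]$. So $SL_2\times G_2$ acts on $\frg$.

For $\frg(3,3)$, Lemma~\ref{le:bracket} shows that there is only one map $W\otimes W\to\frso_7$ up to scalars. It is skew-symmetric, since the spin module of $\frso_7$ is orthogonal. Hence the odd bracket is its product with a nonzero alternating form on $V$, and $H_7^{(1)}$ acts on $\frg$. The automorphisms that are trivial on $\frg\subo$ form the group $SL(V)$, and the even derivations that vanish on $\frg\subo$ form $\frsl(V)$.

For $\frg(2,6)$ we have $W=\bigwedge^3\bF^6$, with the symplectic form $\omega$ given by the exterior product. By Lemma~\ref{le:bracket} the odd bracket is unique up to a scalar, so we may assume that $\tr([x,y]a)=\omega(ax,y)$ for $a\in\frsl_6$. The Hodge operator $*$ of the standard symmetric form preserves $\omega$, and satisfies $*^2=-1$ and $*a*^{-1}=-a^t$. Therefore $a\mapsto-a^t$, $x\mapsto *x$, defines an automorphism $\varphi$ of $\frg$ with
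\begin{equation}\label{eq:phi}
\varphi^2=-1\in SL_6,\qquad \varphi g\varphi^{-1}=(g^t)^{-1}\quad(g\in SL_6).
\end{equation}

\begin{proposition}\label{pr:Aut}
For the superalgebras in Table~\ref{ta:list}, the group scheme $\bAut\frg$ is smooth, and $\Aut\frg$ is the group in the last column.
\end{proposition}
\begin{proof}
Call that group $G$. We have seen that it acts faithfully on $\frg$. For each simple ideal $\fra\ne\frpsl_3$ of $\frg\subo$, the group $\Aut\fra$ is the adjoint group extended by the symmetries of the Dynkin diagram, and $\dim\der\fra=\dim\Aut\fra$ \cite{St,Hog}. The simple ideals are pairwise nonisomorphic. The diagram symmetry of $\frso_{12}$ does not extend to $\frg(4,6)$, because it moves $\omega_6$. Hence $G$ and $\Aut\frg$ have the same image in $\Aut\frg\subo$.

Except for $\frg(3,3)$, which was treated above, Schur's lemma and the equality $[\frg\subuno,\frg\subuno]=\frg\subo$ show two things. An automorphism that is trivial on $\frg\subo$ is $\pm1$ on $\frg\subuno$, and an even derivation that vanishes on $\frg\subo$ is zero. Since $G$ contains the parity automorphism, $G=\Aut\frg$. In all cases $\dim(\der\frg)\subo\le\dim G$, so $\bAut\frg$ is smooth.
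\end{proof}

\bigskip

\section{Fine gradings on ten of the superalgebras}\label{se:ten}

By Lemma~\ref{le:smooth} and Proposition~\ref{pr:Aut}, we must list the MAD subgroups of the groups in Table~\ref{ta:list}. In the theorems, each equivalence class of fine gradings is recorded once, by its universal group.

\subsection{}\label{ss:easy}
Commuting semisimple elements of $Sp_{2n}$ are diagonal in a common symplectic basis, so the MAD subgroups of $Sp_{2n}$ are its maximal tori. The MAD subgroups of a direct product are the products of MAD subgroups of the factors. Those of $G_2$, $PSp_6$ and $F_4$ correspond to the fine gradings on the Cayley algebra, on $\frsp_6$ and on the Albert algebra. In characteristic $3$ their universal groups are, respectively, $\bZ^2$ and $\bZ_2^3$; $\bZ^3$, $\bZ\times\bZ_2^2$ and $\bZ_2^4$; and $\bZ^4$, $\bZ\times\bZ_2^3$ and $\bZ_2^5$ \cite[Chapters 3--5]{EK}. This proves:

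\begin{theorem}\label{th:easy}
Up to equivalence, the Cartan grading is the only fine grading on each of $\frbr(2;5)$, $\frg(1,6)$ and $\frg(3,6)$. For the next three superalgebras, the fine gradings are:
\begin{enumerate}
\item $\frg(2,3)$: \ $\bZ^3$, \ $\bZ\times\bZ_2^3$.
\item $\frg(4,3)$: \ $\bZ^4$, \ $\bZ^2\times\bZ_2^2$, \ $\bZ\times\bZ_2^4$.
\item $\frg(8,3)$: \ $\bZ^5$, \ $\bZ^2\times\bZ_2^3$, \ $\bZ\times\bZ_2^5$.
\end{enumerate}
\end{theorem}

\subsection{}\label{ss:spincases}
Now let $G$ be $\Spin_n$ or $H_n^{(1)}$, with $n$ odd. The derived group of a Levi subgroup of $\Spin_n$ is a product $\prod_jSL_{m_j}\times\Spin_N$, with $N$ odd and the last factor omitted if $N=1$. The element $-1$ lies in the last factor if $N\ge3$, and lies outside the product if $N=1$. By Lemma~\ref{le:typeA}, the Levi subgroups of $G$ that occur in Lemma~\ref{le:Levi} have $L'=1$, $L'=H_N^{(0)}$ or, if $G=H_n^{(1)}$, $L'=H_N^{(1)}$. Each possibility determines $L$ up to conjugation. So, apart from the maximal torus, the classes of MAD subgroups are given by the groups in Lemma~\ref{le:list} with $N\le n$ odd.

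If $L'=H_N^{(k)}$ and $L\neq G$, then the torus $S$ contains $-1$, since it contains a copy of $\Spin_2$ or a maximal torus of the factor $SL_2$. Hence $S\cap L'=Z(L')=\{\pm1\}$, and
\[
M/M^0\cong C\cong\bZ_2^{(N-1)/2+k},\qquad \dim M=\operatorname{rank}G-\tfrac{N-1}{2}-k.
\]
If $L=G$, the structure of $M$ is given in Lemma~\ref{le:list}. We obtain:

\begin{theorem}\label{th:spin}
Up to equivalence, the fine gradings on the four superalgebras with an ideal $\frso_n$ ($n\geq 7$ odd) in their even part are:
\begin{enumerate}
\item $\frel(5;5)$: \ $\bZ^5$, \ $\bZ^2\times\bZ_2^3$, \ $\bZ\times\bZ_2^4$, \ $\bZ_4\times\bZ_2^4$.
\item $\frg(6,6)$: \ $\bZ^6$, \ $\bZ^3\times\bZ_2^3$, \ $\bZ^2\times\bZ_2^4$, \ $\bZ\times\bZ_2^5$, \ and two gradings over $\bZ_4\times\bZ_2^5$.
\item $\frg(3,3)$: \ $\bZ^4$, \ $\bZ^2\times\bZ_2^2$, \ two gradings over $\bZ\times\bZ_2^3$, \ and $\bZ_4\times\bZ_2^3$.
\item $\frel(5;3)$: \ $\bZ^5$, \ $\bZ^3\times\bZ_2^2$, \ two gradings over $\bZ^2\times\bZ_2^3$, \ two over $\bZ\times\bZ_2^4$, \ and three over $\bZ_4\times\bZ_2^4$.
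\end{enumerate}
\end{theorem}

The list in (iii) agrees with the one in \cite{DEM} for $F(4)$ in characteristic $0$, whose automorphism group is also $H_7^{(1)}$.

\bigskip

\section{Fine gradings on $\frg(2,6)$, $\frg(4,6)$ and $\frg(8,6)$}\label{se:three}

From now on $p=3$.

\subsection{Case $\frg(2,6)$}\label{ss:g26}
As an abstract group, $\Aut\frg=SL_6\cup SL_6\varphi$, with $\varphi$ as in \eqref{eq:phi}. An abelian group of semisimple elements of $SL_6$ lies in a maximal torus, and this is its own centralizer in $\Aut\frg$.

Let $M$ be a MAD subgroup containing an element $\psi=g\varphi$, and let $M_0=M\cap SL_6$. The centralizer of $\psi$ in $SL_6$ consists of the isometries of the bilinear form $b(v,w)=v^tg^{-1}w$. The element $s=-\psi^2$ belongs to $M_0$ and satisfies $b(w,v)=b(v,sw)$. The form $b$ pairs the eigenspace of $M_0$ of character $\chi$ with that of character $\chi^{-1}$. If $\chi^2=1$ it is symmetric or alternating on that eigenspace, since $s$ is a scalar there.

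So the centralizer of $M$ in $SL_6$ is the determinant one subgroup of a product of general linear, orthogonal and symplectic groups. Its semisimple elements lie in $M_0$, and hence are scalars on each eigenspace. This forces all the eigenspaces to be lines. Thus $\bF^6$ is the sum of $m$ planes, each spanned by two isotropic eigenvectors, and $6-2m$ nonisotropic eigenlines. The group $M_0$ is the product of an $m$-dimensional torus $S$ and the group of even sign changes on these lines. The case $m=2$ is impossible, since the two lines would have the same character.

Now $s\in S$, and replacing $\psi$ by $t\psi$ with $t\in S$ replaces $s$ by $t^2s$. So we may assume that $b$ is symmetric and, after conjugation, that $\psi=\varphi$. Hence there is at most one class for each of $m=3,1,0$. In these three cases the six characters are different, so $M=M_0\langle\varphi\rangle$ is its own centralizer. As $\varphi^2=-1$ lies in $S$ only for $m=3$, the groups $M/M^0$ are $\bZ_2$, $\bZ_4\times\bZ_2^2$ and $\bZ_4\times\bZ_2^4$.

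\subsection{Case $\frg(4,6)$}\label{ss:g46}
Here $G=\Spin_{12}/\langle c\rangle$, with $c=\alpha_1^\vee(-1)\alpha_3^\vee(-1)\alpha_5^\vee(-1)$. Its character lattice $X$ is generated by the roots and $\omega_6$. Let $L\ne G$ be a Levi subgroup as in Lemma~\ref{le:Levi}, given by a set $J$ of nodes of the Dynkin diagram.

If $J$ does not contain $\{1,3,5\}$, then $L'$ is simply connected. By Lemma~\ref{le:typeA} it is trivial, $\Spin_8$ or $\Spin_{10}$. By Lemma~\ref{le:list}(i) we get the maximal torus, and one class with $L'=\Spin_8$. For the latter, $X/\bZ J$ is torsion free, so $M/M^0=A/Z(L')\cong\bZ_2^3$ and $\dim M=2$.

If $J$ contains $\{1,3,5\}$, then the proper possibilities have types
\[
3A_1,\quad A_3+A_1,\quad 4A_1,\quad A_3+2A_1,\quad A_5,\quad A_1+D_4 .
\]
Lemma~\ref{le:typeA} excludes $A_3+A_1$, $A_3+2A_1$ and $A_5$. It also excludes $4A_1$, where $c$ has trivial component in the factor of $\alpha_6$.

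For $3A_1$ we have $L'=SL_2^3/\langle(-1,-1,-1)\rangle$. Each projection identifies $A/\rad\beta$ with a conjugate of $Q_8/\{\pm1\}$. So, up to conjugation, $A$ is generated by $Z(L')$, $(q_1,q_1,q_1)$ and $(q_2,q_2,q_2)$, and this group is indeed maximal. The only half-sum of distinct roots in $J$ which is a weight is $\frac12(\alpha_1+\alpha_3+\alpha_5)$, and it is not in $X$. Thus $X/\bZ J$ is torsion free, $M/M^0\cong\bZ_2^2$ and $\dim M=3$.

For $A_1+D_4$ we have $L'=(SL_2\times\Spin_8)/\langle(-1,z)\rangle$, with $z=\alpha_3^\vee(-1)\alpha_5^\vee(-1)$. By triality, $L'\cong H_8^{(1)}$ with $z$ corresponding to $-1$. Lemma~\ref{le:list}(ii) gives one class $A\cong\bZ_4\times\bZ_2^4$, whose squares are $1$ and $z$. The torus $S$ is the image of the highest coroot, and $S\cap L'$ is generated by $\alpha_3^\vee(-1)\alpha_6^\vee(-1)\neq z$. So $M/M^0\cong\bZ_4\times\bZ_2^3$ and $\dim M=1$.

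\smallskip

It remains to find the finite MAD subgroups. Choose the orthonormal basis so that $c=e_1\cdots e_{12}$, and define three subgroups of $\Spin_{12}$ as follows.
\begin{itemize}
\item Identify $\Spin_6\cdot\Spin_6$ with $(SL_4\times SL_4)/\langle(-1,-1)\rangle$ in such a way that $c=(i,i)$. Take $a,b\in SL_4$ with $a^4=b^4=-1$ and $ab=iba$. Let $\tilde F_1=\langle c,(i,1),(a,a),(b,b)\rangle$.
\item Let $K\cong\bZ_2^6$ be generated by $-1$ and the elements $e_1e_2e_{2j-1}e_{2j}$, $2\le j\le 6$. Let $x=e_1e_3\cdots e_{11}$ and $\tilde F_2=\langle K,x\rangle$. This group is abelian.
\item Let $\delta=\prod_{j=1}^6\frac1{\sqrt2}(1+e_{2j-1}e_{2j})$ and $\tilde F_3=\langle K,x,\delta\rangle$. Here $K$ is central, $x^2=-1$, $\delta^2=c$, and $x\delta=c\,\delta x$.
\end{itemize}
Their images $F_1,F_2,F_3$ in $G$ are abelian, with $F_1\cong\bZ_4^3$ and $F_2\subset F_3\cong\bZ_4\times\bZ_2^5$. We use two results from the literature.

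First, in the compact (equivalently, the complex) half-spin group, the finite abelian subgroups that contain the center and have finite centralizer are $F_1$, $F_2$ and $F_3$, up to conjugation \cite[\S 2, last proposition]{Yu}.

Second, let $\mathbf G$ be a split semisimple group scheme over $\bZ$, and $A$ a finite group of order prime to $p$. Then lifting to the Witt vectors gives a bijection between the conjugacy classes of homomorphisms $A\to\mathbf G(\bF)$ and those of homomorphisms $A\to\mathbf G(\bC)$ \cite{Lar}, \cite[Appendix A]{DHKM}. It is compatible with restriction to subgroups, and it preserves kernels and the dimension of the fixed subspace in the Lie algebra.

Hence the same list holds over $\bF$ for subgroups of order prime to $3$. Since $F_1$ does not embed in $F_3$, the finite MAD subgroups of $G$ are $F_1$ and $F_3$.

\subsection{Case $\frg(8,6)$}\label{ss:g86}
Now $G$ is simply connected of type $E_7$. Up to conjugation and multiplication by the center, $G$ has a single noncentral involution $z=\alpha^\vee(-1)$, and
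\begin{equation}\label{eq:A1D6}
C_G(z)=(SL_2\times\Spin_{12})/\langle(-1,c)\rangle,
\end{equation}
with $c$ as in \textbf{\ref{ss:g46}}.

The derived groups of Levi subgroups are simply connected. So by Lemmas~\ref{le:typeA} and~\ref{le:list}(i), the group $L'$ is trivial or of type $D_4$, $D_6$, $E_6$ or $E_7$. Each type determines $L$ up to conjugation. Type $E_6$ is impossible, because in characteristic $3$ the Lie algebra of $L'$ has a nonzero center, which is fixed by $A$.

Types $D_4$ and $D_6$ give one class each. For $D_4$, the weight lattice of $E_7$ is torsion free modulo the roots of $L$. Indeed, if roots have norm $2$, the weights of $D_4$ outside its root lattice have odd norm, and no weight of $E_7$ does. So $M/M^0\cong\bZ_2^3$ and $\dim M=3$. For $D_6$, the torus $S$ is a maximal torus of the factor $SL_2$ in \eqref{eq:A1D6}, and $S\cap L'=\langle c\rangle$. The group $A\cong\bZ_4\times\bZ_2^5$ has squares $\pm1\ne c$. So $M/M^0\cong\bZ_4\times\bZ_2^4$ and $\dim M=1$.

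Finally, let $M$ be finite. The centralizer of any $g\in M$ is connected, and its center centralizes $M$, so this centralizer is semisimple. By the Borel--de Siebenthal description of such elements, the order of $g$ modulo $Z(G)$ is a coefficient of the highest root. Since it is prime to $3$, $M$ is a $2$-group. It is not cyclic, as it does not lie in a torus. So it contains a noncentral involution, and we may assume $z\in M$.

Then $M$ lies in \eqref{eq:A1D6}. Its image in $PGL_2$ may be taken to be $Q_8/\{\pm1\}$. Its image $F$ in $\Spin_{12}/\langle c\rangle$ contains the center and has finite centralizer, so we may assume it is some $F_j$. Let $\beta:F\times F\to\langle c\rangle$ be the commutator form. As in the proof of Proposition~\ref{pr:codes}, the commutativity of $M$ gives an isometry $f:F/\rad\beta\to Q_8/\{\pm1\}$. The group $M$ consists of all $(q,y)$ with $y\in\tilde F_j$ and $q\in f(y)$, and the choice of $f$ is immaterial.

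The form $\beta$ is trivial on $F_2$ and has rank $2$ on $F_1$ and $F_3$. This leaves two groups. Both are maximal, because $F_1$ and $F_3$ are, and the centralizer of $Q_8$ in $SL_2$ is $\{\pm1\}$. The first has order $2^7$ and is generated by $z$ and the elements $(1,(i,1))$, $(q_1,(a,a))$, $(q_2,(b,b))$ of order $4$. So it is $\bZ_4^3\times\bZ_2$. The second has order $2^8$ and is generated by $K$, the involution $(q_1,\delta)$, and the element $(q_2,x)$ of order $4$. So it is $\bZ_4\times\bZ_2^6$.

\smallskip

We collect the results of this section.

\begin{theorem}\label{th:three}
Up to equivalence, the fine gradings on $\frg(r,6)$, $r=2,4,8$, are:
\begin{enumerate}
\item $\frg(2,6)$: \ $\bZ^5$, \ $\bZ^3\times\bZ_2$, \ $\bZ\times\bZ_4\times\bZ_2^2$, \ $\bZ_4\times\bZ_2^4$.
\item $\frg(4,6)$: \ $\bZ^6$, \ $\bZ^3\times\bZ_2^2$, \ $\bZ^2\times\bZ_2^3$, \ $\bZ\times\bZ_4\times\bZ_2^3$, \ $\bZ_4^3$, \ $\bZ_4\times\bZ_2^5$.
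\item $\frg(8,6)$: \ $\bZ^7$, \ $\bZ^3\times\bZ_2^3$, \ $\bZ\times\bZ_4\times\bZ_2^4$, \ $\bZ_4^3\times\bZ_2$, \ $\bZ_4\times\bZ_2^6$.
\end{enumerate}
\end{theorem}

\bigskip

\section{Fine gradings on $\frbr(2;3)$}\label{se:br23}

\subsection{}\label{ss:modelbr}
Let $\frg=\frbr(2;3)$. It is simple, and so is its even part, the ten-dimensional Brown algebra \cite{BGL}. In the model of \cite[\S 4]{Eld}, built from two-dimensional symplectic spaces $V_1$ and $V_2$,
\begin{equation}\label{eq:br}
\frg\subo=\frsl(V_1)\oplus\frsl(V_2)\oplus(V_1\otimes V_2),\qquad
\frg\subuno=\bigl(V_1\otimes\frsl(V_2)\bigr)\oplus V_2 .
\end{equation}
The group $G=SL(V_1)\times SL(V_2)$ acts naturally by automorphisms, and the differential of this action is the adjoint action of $\frsl(V_1)\oplus\frsl(V_2)$. This is all we need to know about the bracket.

Let $T$ be a maximal torus of $G$, and $\frt=\bF h_1\oplus\bF h_2$ its Lie algebra, with the usual basis. The zero weight space of $\frg$ is $\frt$. The other weights have multiplicity one, and they are
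\[
(\pm2,0),\ (0,\pm2),\ (\pm1,\pm1)\ \text{ on }\frg\subo,\qquad
(\pm1,0),\ (0,\pm1),\ (\pm1,\pm2)\ \text{ on }\frg\subuno.
\]
Each of the two lists reduces modulo $3$ to the eight nonzero elements of $\bZ_3^2$.

\begin{lemma}\label{le:Autbr}
We have $(\der\frg)\subo=\ad\frg\subo$ and $\Aut\frg=G$. In particular, $\bAut\frg$ is not smooth.
\end{lemma}
\begin{proof}
Let $D$ be an even derivation of weight $\mu$ for $T$. If $\mu\notin3\bZ^2$, take $h\in\frt$ with $\mu(h)\ne0$. Then $\mu(h)D=[\ad h,D]=-\ad D(h)$, so $D$ is inner. If $0\ne\mu\in3\bZ^2$, then $D$ vanishes on $\frg\subuno$, which generates $\frg$.

If $\mu=0$, then $D$ is a scalar on each root space and vanishes on $\frt$. Modulo $\ad\frt$, it vanishes on $\frsl(V_1)\oplus\frsl(V_2)$, so it is a scalar on each of the other three summands in \eqref{eq:br}. Since $\frg\subo$ is simple, the bracket of $V_1\otimes V_2$ with itself is a nonzero subspace of $\frsl(V_1)\oplus\frsl(V_2)$, and hence $D(\frg\subo)=0$. Also $V_1\otimes V_2$ acts nontrivially on $\frg\subuno$, and it maps each odd summand into the other. So $D$ is a scalar on $\frg\subuno$, and this scalar is $0$. The same argument, with the center of $G$ used to adjust signs, shows that an automorphism centralizing $T$ lies in $T$.

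The Lie algebra of $\Aut\frg$ is therefore $\Lie G$ or $\frg\subo$. In the second case $(\Aut\frg)^0$ would be simple of type $B_2$, with maximal torus $T$. Its Weyl group would interchange the two coordinates, and this does not preserve the odd weights. So $(\Aut\frg)^0=G$. For the same reason no automorphism interchanges the two factors of $G$. Hence every coset of $G$ contains an element centralizing $T$, and $\Aut\frg=G$.
\end{proof}

\subsection{}\label{ss:tori}
We identify $\frg\subo$ with the restricted Lie algebra $(\der\frg)\subo$, so powers of its elements are powers of operators on $\frg$. An element $h$ is \emph{toral} if $h^3=h$, and a \emph{torus} is a subalgebra spanned by commuting toral elements. We write $\frc(x)$ for the centralizer of $x$ in $\frg\subo$.

\begin{lemma}\label{le:generic}
There are infinitely many $G$-orbits of two-dimensional tori in $\frg\subo$. There are also polynomial functions $a$ and $b\ne0$ on $\frg\subo$ such that, with $P_x(\lambda)=\lambda^9+a(x)\lambda^3+b(x)\lambda$, the characteristic polynomial of any $x\in\frg\subo$ is $\lambda P_x(\lambda)$ on $\frg\subo$ and $P_x(\lambda)/\lambda$ on $\frg\subuno$.
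\end{lemma}
\begin{proof}
Let $x_0=h_1+ih_2$, and write $\frg\subo=\frt\oplus\frm$, where $\frm$ is the sum of the root spaces. Then $x_0^9=x_0$, and the eigenvalues of $x_0$ on each of $\frm$ and $\frg\subuno$ are the eight nonzero elements of the field $\bF_9$.

Consider the open set of those $x$ for which $\frc(x)\cap\frm=0$ and $x,x^3$ are linearly independent. It contains $x_0$. Since $x^9-x\in\frc(x)$, the equation $x^9=x$ is equivalent on this set to the vanishing of the component of $x^9-x$ in $\frt$. These are two equations. So an irreducible component $Y$ through $x_0$ of the set of solutions has dimension at least $8$.

For $x\in Y$, the space $\frt_x=\bF x\oplus\bF x^3$ is a two-dimensional torus. A torus contains only finitely many solutions of $x^9=x$, and $\dim G=6$. Hence the tori $\frt_x$ fall into infinitely many orbits.

The eigenvalues of $x\in Y$ lie in $\bF_9$, so their multiplicities are constant on $Y$. Thus $y=\alpha x+\beta x^3$ has characteristic polynomials of the required form, with
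\[
P_y(\lambda)=\prod_{\xi\in\bF_9}(\lambda-\alpha\xi-\beta\xi^3),
\]
an additive polynomial. For generic $(\alpha,\beta)$ we have $\frc(y)=\frt_x$. So the map $Y\times\bF^2\to\frg\subo$, $(x,\alpha,\beta)\mapsto y$, is generically finite, and hence dominant. The assertion follows by density.
\end{proof}

The roots of $P_x$ form a group of order at most $9$, and all of them have the same multiplicity. Applying this to a generic element of a torus $\frs$, we get $\dim\frs\le2$. If $\dim\frs=2$, then $\frs$ is its own zero weight space in $\frg$, and each of its eight nonzero weights occurs once in $\frg\subo$ and once in $\frg\subuno$. If $h\ne0$ is toral, then $P_h=\lambda^9-\lambda^3$ and $\dim\frc(h)=4$.

\begin{lemma}\label{le:maxtori}
For any subgroup $A$ of $T$, all the maximal tori of the fixed subalgebra $\frg\subo^A$ have dimension $2$.
\end{lemma}
\begin{proof}
Take first $A=1$. The nonzero toral elements form a closed subset of $\frg\subo$, over which the spaces $\frc(h)$ form a vector bundle of rank $4$. Let $B$ be the set of those $h$ for which $\bF h$ is a maximal torus. If $h\in B$, the semisimple part of each element of $\frc(h)$ lies in $\bF h$, so $b$ vanishes on $\frc(h)$. If $h\notin B$, then $\frc(h)$ contains a two-dimensional torus, and $b$ does not vanish on it. Hence $B$ is closed, and it is $G$-invariant.

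A nonnilpotent $y\in\frc(h)$ determines $h\in B$ up to sign, and lies in the hypersurface $b=0$. So $\dim B+4\le9$. If $B$ is not empty, it contains a closed orbit $Gh$, of dimension at most $5$. This orbit is affine, so the stabilizer of $h$, which has positive dimension, is reductive \cite{Ric}. It therefore contains a one-dimensional torus $S$. Then $\Lie S+\bF h$ is a torus, and $h\in\Lie S$ by maximality. But $\Lie S$ lies in a conjugate of $\frt$, a contradiction.

In general, $\frg\subo^A$ is the sum of $\frt$ and the root spaces of the roots that are trivial on $A$. These roots form the empty set, a single pair $\pm\alpha$, the set of long roots, or the whole root system. For the long roots, $\frg\subo^A=\frsl_2\oplus\frsl_2$ and the assertion is clear. In the other cases $\frg\subo^A$ is the centralizer of a subtorus of $\frt$, so its maximal tori are maximal in $\frg\subo$.
\end{proof}

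\subsection{}\label{ss:finebr}
For a maximal torus $\frs$ of $\frg\subo$, let $\Gamma_\frs$ be the grading over $\bZ_3^2\times\bZ_2$ given by the weights of $\frs$ and the parity. Its components are $\frs$ and sixteen lines.

Let $\Gamma$ be any fine grading on $\frg$. Write its universal group as $U_0\times U_1$, where $U_1$ is finite of order prime to $3$ and the torsion of $U_0$ is a $3$-group. The characters of $U_1$ act as an abelian group $A$ of semisimple elements of $G$, and we may assume $A\subseteq T$. Then $\frl=\frg\subo^A$ is graded by $U_0$.

The neutral component of $\frl$ is closed under cubes. Let $\frs$ be a maximal torus of this component, and let $\frc$ be the centralizer of $\frs$ in $\frl$, a graded restricted subalgebra. Let $x\in\frc$ be homogeneous. If its degree has infinite order, then $x$ is nilpotent. Otherwise $x^{3^j}$ is semisimple of degree $0$ for large $j$, so it lies in $\frs$.

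Hence the images of the homogeneous elements in the restricted enveloping algebra of $\frc/\frs$ are nilpotent. They form a set closed under commutators. By Jacobson's theorem on weakly closed sets \cite[Chapter II, Theorem 1]{Jac}, they generate a nilpotent associative algebra. So every toral element of $\frc$ lies in $\frs$. Thus $\frs$ is a maximal torus of $\frl$, and $\dim\frs=2$ by Lemma~\ref{le:maxtori}.

The torus $\frs$ preserves the components of $\Gamma$, and $\Gamma$ is fine. So each component of $\Gamma$ lies in a component of $\Gamma_\frs$. As $\frs$ is homogeneous of degree $0$, the two gradings have the same components. Conversely, any $\Gamma_\frs$ has a fine refinement, which again has seventeen components, so $\Gamma_\frs$ is fine. Finally, $\frs$ is the only two-dimensional component of $\Gamma_\frs$. Together with Lemmas~\ref{le:Autbr} and~\ref{le:generic}, this proves our last result.

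\begin{theorem}\label{th:br23}
The fine gradings on $\frbr(2;3)$ are the root space decompositions $\Gamma_\frs$, where $\frs$ runs over the maximal tori of the even part. Each has one component of dimension $2$ and sixteen of dimension $1$. Two of them are equivalent if and only if the tori are conjugate under $SL_2\times SL_2$, and there are infinitely many equivalence classes.
\end{theorem}

\end{document}
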